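\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PJC}{(\mathsf{PJC})}
\newcommand{\bra}[1]{\left\langle #1\right\vert}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}

\begin{document}

\title[Finite Conversion and Chemical Realization]{Finite Combinatorial Conversion and Chemical Realization for Stochastic Rewriting Systems}
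\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behr, Danos and Garnier showed that the moment generating function of a polynomially jump-closed set of observables of a stochastic rewriting system obeys a formal differential equation. Their hypothesis involves infinitely many commutators, and the equation may a priori have infinite order. For finite sets of connected observables we prove that the hypothesis is also necessary, and that it forces the observables to make finitely many different jumps, at polynomial rates. The order of the equation is then at most the number of connected components of a rule input. It suffices to check $2r+2$ commutators, where $r$ is the number of jumps seen on an explicit finite set of states, and this bound is optimal. For graph rewriting, jump-closure and moment bisimilarity are decidable. We then ask whether every jump-closed system is a linear image of a finite chemical reaction system. This holds whenever the equation has first order. On graphs of bounded degree it holds in every order, for all initial states made from a given finite list of graphs. Two examples of second order show that neither restriction can simply be dropped.
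\end{abstract}

\maketitle

\section{Introduction}

A stochastic rewriting system specifies a random evolution of graphs, or of more general structures, by finitely many local rules. Its state space is usually too large to be handled directly, and one follows instead a few \emph{observables}, which count occurrences of chosen patterns. The basic question is when these counts obey an autonomous law. Behr, Danos and Garnier~\cite{BDG} gave a sufficient condition, called \emph{polynomial jump-closure}. Under this condition their Combinatorial Conversion Theorem produces a formal differential equation for the exponential moment generating function (EMGF) of the observables. Two systems with the same equation are called \emph{moment bisimilar}. They also gave sufficient conditions for bisimilarity to a chemical reaction system. They left open the structure of jump-closed sets, the automation of the closure analysis, and the description of the other bisimilarity classes.

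We address these questions for finite sets of connected observables and obtain three results. First, the conversion theorem has a converse and a finite form. If the EMGF satisfies any autonomous evolution equation at all, then the observables are jump-closed and the equation is
\[
\partial_t M=\sum_{\eta\in\cZ}\bigl(e^{\lambda\cdot\eta}-1\bigr)\,q_\eta(\partial_\lambda)\,M ,
\]
with a finite set $\cZ$ of jumps and polynomials $q_\eta$ of bounded degree. These data can be read off from finitely many test states. Second, we determine the optimal number of commutators that certifies closure, and deduce that closure and bisimilarity are decidable for graph rewriting. Third, we show that two large classes of jump-closed systems are chemical reaction systems observed through a linear map: all systems of first order, and all systems on graphs of bounded degree, such as site graphs and molecular graphs. The latter result needs a strengthening of the theory of inductive invariants for vector addition systems.

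\subsection{Relation to previous work}

The conversion theorem of~\cite{BDG} was extended to rules with application conditions, and applied to chemistry and combinatorics, in~\cite{BKAM,Behr}. Closure remains a hypothesis there. The work closest to ours is that of Friedrichs, Jordon, Kol\v{c}\'ak and Merkle~\cite{FJKM}. They define \emph{finite event models}, with constant jumps and polynomial rates, as a sufficient form of jump-closure. They search for such models using counting identities supplied for each family of graphs, and an unfinished search does not establish non-closure. We show that on state spaces closed under disjoint union every jump-closed finite set has a finite event model, and we give a test that always terminates. Closure of expectations alone is a different problem, treated in~\cite{DHHS}. Lumpability in the sense of~\cite{KS} underlies the stochastic fragments of~\cite{FHKP}. Enciso, Erban and Kim~\cite{EEK} characterize the polynomial rates on $\bN^d$ that are of mass-action form in the given coordinates. In our realization theorems the species have to be constructed.

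Several tools are borrowed. The positivity argument in Theorem~\ref{thm:main} is the classical one from Gaussian quadrature. The jump counters in Theorem~\ref{thm:first} were introduced by Kr\"uhner and Larsson~\cite{KL} for affine processes with compact state space. Lemma~\ref{lem:monoid} uses Mayer's cluster expansion. Proposition~\ref{prop:cells} builds on Leroux's semilinear invariants~\cite{Ler10,Ler11}, on Rackoff's and Lambert's pumping arguments~\cite{Rac,Lam}, and on the cycle-space rank of Leroux and Schmitz~\cite{LS}. A different refinement of Leroux's invariants, for periodic systems, is given in~\cite{BLS}. The obstruction in Section~\ref{sec:ER} is in the spirit of the semilinearity theorem of~\cite{CDS}.

\subsection{Overview of results and plan of the paper}

Section~\ref{sec:SM} fixes the framework. Section~\ref{sec:CC} proves the Finite Conversion Theorem (Theorem~\ref{thm:main}) and the optimality of its bound. Section~\ref{sec:MB} proves decidability (Theorem~\ref{thm:dec}). Section~\ref{sec:CR} contains the two realization theorems (Theorems~\ref{thm:first} and~\ref{thm:bounded}). Section~\ref{sec:AE} treats the Voter Model of~\cite{BDG} and two systems that are not chemical. The result on vector addition systems is proved in Appendix~\ref{app}.

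\section{Stochastic mechanics framework and jump measures}\label{sec:SM}

Fix a finitary adhesive, extensive category with countably many isomorphism classes of objects. We write $+$ for its coproduct and $\bN=\{0,1,2,\dots\}$. An object is \emph{connected} if it is neither initial nor a sum of two non-initial objects. Every object is a finite sum of connected ones, and a morphism from a connected object into a sum factors through exactly one summand.

A linear rule $O\hookleftarrow K\hookrightarrow I$ is applied along a monomorphism $I\hookrightarrow X$ in double-pushout (DPO) semantics. By extensivity, a match into $X$ is admissible if and only if the induced match into $X+Y$ is, and rewriting leaves the summand $Y$ unchanged. We allow rules to carry application conditions with the same property: whether they hold does not depend on summands that the match avoids.

\begin{defi}
A \emph{stochastic rewriting system} (SRS) consists of finitely many rules $R_j$, base rates $\kappa_j>0$, and a \emph{state space} $\cK$. The latter is a set of isomorphism classes that contains $\emptyset$ and is closed under sums and under the rules. Each admissible match of $R_j$ fires at rate $\kappa_j$, and $H$ denotes the generator of the resulting Markov chain $(X_t)$. The \emph{order} $k$ of the SRS is the largest number of connected components of a rule input.
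\end{defi}

The setting of~\cite{BDG} is the case where $\cK$ consists of all objects and the rules carry no conditions.

A \emph{connected observable} is a rational linear combination of diagonal operators, each of which counts the admissible matches of a rule with connected input. Fix such observables $O_1,\dots,O_d$. After rescaling and discarding redundant ones, we assume that they are integer-valued and linearly independent on $\cK$. Let $c(X)\in\bZ^d$ be the vector of their values at $X$. Then $c(X+Y)=c(X)+c(Y)$, so $\Sigma:=c(\cK)$ is a submonoid of $\bZ^d$ that spans $\bR^d$. A polynomial that vanishes on a submonoid vanishes on its linear span, so polynomials are determined by their values on $\Sigma$.

\begin{defi}
For $X\in\cK$ and $\eta\in\bZ^d\setminus\{0\}$, let $\nu_X(\eta)$ be the total rate of the transitions out of $X$ that change $c$ by $\eta$. The finitely supported measure $\nu_X$ is the \emph{jump measure} at $X$.
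\end{defi}

Let $\bra{}$ be the functional with value $1$ on every pure state $\ket{X}$, and let $ad_AB=AB-BA$. The operator $ad_{\lambda\cdot O}$ multiplies the matrix entry of a transition from $X$ to $Y$ by $\lambda\cdot(c(Y)-c(X))$. Hence
\begin{equation}\label{eq:moments}
\bra{}ad_{\lambda\cdot O}^{\,n}H\ket{X}=\sum_\eta\nu_X(\eta)\,(\lambda\cdot\eta)^n\qquad(n\geq1).
\end{equation}
The observables are \emph{polynomially jump-closed}, or satisfy $\PJC$, if for every $n\geq 1$ this is a polynomial $p_n(\lambda,c(X))$ \cite[Definition~4.1]{BDG}. In that case \cite[Theorem~4.2]{BDG} states that the EMGF $M(t;\lambda)=\mathbb{E}\,e^{\lambda\cdot c(X_t)}$ formally satisfies
\[
\partial_tM=\bD M,\qquad \bD=\sum_{n\geq1}\tfrac1{n!}\,p_n(\lambda,\partial_\lambda),
\]
with all derivatives written on the right. Two jump-closed systems are \emph{moment bisimilar} if their operators $\bD$ agree under a bijection of the observables.

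For a function $f$ on a commutative monoid, put $\Delta_gf(x)=f(x+g)-f(x)$. We call $f$ \emph{absolutely monotone} if $f$ and all its iterated differences are nonnegative.

\begin{lem}\label{lem:order}
For every $\eta$, the function $X\mapsto\nu_X(\eta)$ on $\cK$ is absolutely monotone, and all its $(k+1)$-fold differences vanish.
\end{lem}

\begin{proof}
Consider a match into $Y+X_1+\dots+X_n$. Removing summands that it avoids changes neither its admissibility nor, since $c$ is additive, its jump. By inclusion--exclusion, the difference along $X_1,\dots,X_n$ at $Y$ is therefore the total rate of the matches with jump $\eta$ that meet every $X_i$. A match meets at most $k$ summands.
\end{proof}

\section{Finite combinatorial conversion}\label{sec:CC}

Choose $G_1,\dots,G_d\in\cK$ such that the vectors $g_i=c(G_i)$ are linearly independent. The \emph{test states} are
\[
T_\alpha:=\alpha_1G_1+\dots+\alpha_dG_d\qquad(\alpha\in\bN^d,\ |\alpha|\leq k).
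\]
A polynomial of degree at most $k$ is uniquely determined by arbitrary prescribed values at the points $c(T_\alpha)$. Let $L_\alpha$ be the corresponding Lagrange polynomials, and put
\begin{equation}\label{eq:data}
\cZ:=\bigcup_\alpha\operatorname{supp}\nu_{T_\alpha},\qquad r:=|\cZ|,\qquad q_\eta:=\sum_\alpha\nu_{T_\alpha}(\eta)\,L_\alpha .
\end{equation}
Thus $q_\eta\neq0$ exactly when $\eta\in\cZ$.

\begin{lem}\label{lem:interp}
If all $(k+1)$-fold differences of $f:\Sigma\to\bR$ vanish, then $f=\sum_\alpha f(c(T_\alpha))L_\alpha$ on $\Sigma$.
\end{lem}

\begin{proof}
Let $p$ be the right-hand side. By Newton's formula, $f$ is a polynomial of degree at most $k$ on $\Sigma_0=\sum_i\bN g_i$, so $f=p$ there. Given $x\in\Sigma$, choose $m\geq1$ and $y\in\Sigma_0$ with $mx+y\in\Sigma_0$. By Newton's formula again, $(s,t)\mapsto(f-p)(sx+ty)$ is a polynomial on $\bN^2$. It vanishes whenever $m$ divides $s$ and $t\geq s/m$. It is therefore zero, and in particular $f(x)=p(x)$.
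\end{proof}

\begin{thm}[Finite Conversion Theorem]\label{thm:main}
For an SRS of order $k$ and connected observables $O_1,\dots,O_d$, the following are equivalent.
\begin{enumerate}
\item[(a)] The jump measure $\nu_X$ depends only on $c(X)$.
\item[(b)] The observables satisfy $\PJC$.
\item[(c)] For $1\leq n\leq 2r+2$, the expression $\bra{}ad_{\lambda\cdot O}^{\,n}H\ket{X}$ depends on $X$ only through $c(X)$.
\item[(d)] For all $X\in\cK$, the measure $\nu_X$ is supported on $\cZ$, and $\nu_X(\eta)=q_\eta(c(X))$.
\end{enumerate}
If they hold, then $\bD$ has order at most $k$ and is given by
\begin{equation}\label{eq:D}
\bD=\sum_{\eta\in\cZ}\bigl(e^{\lambda\cdot\eta}-1\bigr)\,q_\eta(\partial_\lambda).
\end{equation}
If the SRS does not explode, they are also equivalent to:
\begin{enumerate}
\item[(e)] For all $t\geq0$, the law of $c(X_t)$ depends on the initial state $X_0\in\cK$ only through $c(X_0)$.
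\end{enumerate}
In that case $c(X_t)$ is the Markov chain on $\Sigma$ that jumps from $x$ to $x+\eta$ at rate $q_\eta(x)$.
\end{thm}

\begin{proof}
By~\eqref{eq:moments}, condition (d) implies (a), (b) and~\eqref{eq:D}, and each of (a) and (b) implies (c).

Assume (c). Let $f$ be a polynomial on $\bR^d$ with $f(0)=0$ and degree at most $2r+2$. By~\eqref{eq:moments}, the sum $\sum_\eta\nu_X(\eta)f(\eta)$ is a function of $c(X)$. By Lemma~\ref{lem:order}, its $(k+1)$-fold differences vanish. Lemma~\ref{lem:interp} then gives
\begin{equation}\label{eq:quad}
\sum_\eta\nu_X(\eta)f(\eta)=\sum_{\eta\in\cZ}q_\eta(c(X))f(\eta)\qquad(X\in\cK).
\end{equation}
Take $f(\eta)=\|\eta\|^2\prod_{z\in\cZ}\|\eta-z\|^2$. This polynomial vanishes on $\cZ$ and is positive outside $\cZ\cup\{0\}$. Since $\nu_X\geq0$, equation~\eqref{eq:quad} shows that $\nu_X$ is supported on $\cZ$. Omitting the factor of one $z\in\cZ$ from $f$ now gives $\nu_X(z)=q_z(c(X))$. This proves (d).

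Started at $X$, the chain satisfies $c(X_t)=c(X)+\eta$ with probability $t\nu_X(\eta)+o(t)$. Hence (e) implies (a). Conversely, assume (d) and construct the chain as follows. For each $\eta\in\cZ$ run a clock of rate $q_\eta(c(X_t))$. When it rings, choose a transition with jump $\eta$, with probability proportional to its rate. Transitions with jump zero run on separate clocks and do not affect the former ones. In the absence of explosion, the former clocks generate the stated chain on $\Sigma$, which gives (e).
\end{proof}

The hypothesis of the conversion theorem thus cannot be weakened. Indeed, for a pure initial state $X$ we have
\[
M(0;\lambda)=e^{\lambda\cdot c(X)},\qquad \partial_tM(0;\lambda)=M(0;\lambda)\sum_\eta\nu_X(\eta)\bigl(e^{\lambda\cdot\eta}-1\bigr).
\]
So any law, linear or not, that determines $\partial_tM$ from $M$ implies (a). The equation also acquires a meaning that does not require finite moments. For a non-explosive SRS, comparing the coefficients of $e^{\lambda\cdot x}$ in $\partial_tM=\bD M$ gives precisely the forward equation of the chain $c(X_t)$.

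\begin{exa}[The bound $2r+2$ is optimal]
Fix $r\geq0$. Take a chemical system with species $A,B,C,C'$, and the observables $O_1=\hat n_A+\hat n_B$ and $O_2=\hat n_C-\hat n_{C'}$, where $\hat n$ counts molecules. For each $0\leq j\leq2r+2$ with $j\neq1$, include a reaction of base rate $\binom{2r+2}{j}$. It is catalysed by one $A$ if $j$ is odd and by one $B$ if $j$ is even. It creates one $C'$ if $j=0$, and $j-1$ copies of $C$ otherwise. Then $k=1$, and the choice $G_1=A$, $G_2=C$ gives $\cZ=\{(0,2),\dots,(0,2r)\}$, a set of size $r$. The sum
\[
\sum_{j=0}^{2r+2}(-1)^j\binom{2r+2}{j}(j-1)^n
\]
vanishes for $1\leq n\leq2r+1$, but not for $n=2r+2$. So the first $2r+1$ expressions~\eqref{eq:moments} are multiples of $O_1$. The next one distinguishes the states $A$ and $B$, although $c(A)=c(B)$.
\end{exa}

\begin{rem}
Both standing assumptions are needed. If the states are single stars and the rule adds a leaf, then the numbers of edges and of two-edge paths are jump-closed but have unbounded jumps. Here the state space is not closed under sums. If $A$ decays at unit rate, then the irrational combination $\hat n_A+\sqrt2\,\hat n_B$ satisfies (a) but not (b).
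\end{rem}

\section{Deciding jump-closure and moment bisimilarity}\label{sec:MB}

From now on, \emph{graph} means a finite directed or undirected multigraph with finitely many vertex and edge types. A condition-free DPO observable counts the embeddings of a pattern under which certain marked vertices have no incident edges outside the image. Say that it has \emph{size at most $s$} if the pattern has at most $s$ vertices and at most $s$ edges.

\begin{lem}\label{lem:small}
Let $\cK$ be closed under subgraphs, and let $f$ be a linear combination of such observables of size at most $s$. If $f$ does not vanish on $\cK$, then it is nonzero on a graph in $\cK$ whose size is bounded by a computable function of $s$ and the number of types.
\end{lem}

\begin{proof}
Let $X\in\cK$ be minimal under inclusion with $f(X)\neq0$. Let $T$ be the set of its edges and isolated vertices. By minimality,
\[
f(X)=\sum_{D\subseteq T}(-1)^{|D|}f(X-D).
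\]
Expand the right-hand side as a sum over embeddings of patterns into $X$. If some element of $T$ does not touch the vertices in the image of an embedding, the terms of that embedding cancel in pairs. Hence there is a set $C$ of at most $s$ vertices that meets all edges and contains all isolated vertices.

Suppose that $X$ has $t$ interchangeable \emph{petals}. By this we mean either parallel edges of the same type and direction, or vertices outside $C$ of the same type and with identical attachments. Let $X_j$ be the subgraph that retains $j$ of them. An embedding meets at most $s$ petals. For $j>s$ some petal is unused, and admissibility does not depend on how many are. So $f(X_j)$ is a polynomial in $j$ of degree at most $s$ for $j>s$. If $t\geq2s+2$, minimality makes it vanish at $j=s+1,\dots,2s+1$, and hence at $j=t$, a contradiction.

Thus all edge multiplicities are at most $2s+1$. This bounds the number of ways in which a vertex outside $C$ can be attached, and each way occurs at most $2s+1$ times for each vertex type.
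\end{proof}

\begin{thm}\label{thm:dec}
Let $\cK$ be a decidable class of graphs closed under subgraphs. Suppose that, on $\cK$, the transitions and the observables are given by rational linear combinations of condition-free DPO rules. Then $\PJC$ is decidable, and $\bD$ is computable when it holds. Moment bisimilarity of two such systems is decidable.
\end{thm}

Negative coefficients are allowed in these combinations. By inclusion--exclusion, the theorem therefore also covers missing-edge conditions on simple graphs, and conditions of bounded radius on graphs of bounded degree.

\begin{proof}
By Lemma~\ref{lem:small}, the vectors $c(X)$ for small graphs $X$ span the same space as $\Sigma$. We can thus find $G_1,\dots,G_d$ and compute the data~\eqref{eq:data}. For $\beta\in\bN^d$ with $1\leq|\beta|\leq2r+2$, put
\[
f_\beta(X)=\bra{}ad_{O_1}^{\,\beta_1}\cdots ad_{O_d}^{\,\beta_d}H\ket{X}-\sum_{\eta\in\cZ}q_\eta(c(X))\,\eta^\beta .
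\]
By Theorem~\ref{thm:main}, $\PJC$ holds if and only if these finitely many functions vanish on $\cK$.

We use two facts from the rule algebra; see~\cite{BS} and \cite[Section~3]{BDG}. The product of the operators of two rules is the sum of the operators of their finitely many composites. Moreover, $\bra{}$ applied to the operator of a rule is the observable that counts its admissible matches. Hence each $f_\beta$ is a computable linear combination of condition-free observables, and Lemma~\ref{lem:small} decides whether it vanishes.

Finally, the functions $e^{\lambda\cdot\eta}-1$ with $\eta\neq0$ are linearly independent. By~\eqref{eq:D}, two systems are therefore moment bisimilar exactly when their families $(q_\eta)$ agree up to a permutation of the observables.
\end{proof}

\section{Chemical realization}\label{sec:CR}

Throughout this section we assume the equivalent conditions of Theorem~\ref{thm:main}. A \emph{network} is a finite chemical reaction system with species set $S$. A reaction $\alpha\to\beta$ with constant $\kappa>0$ fires in the state $y\in\bN^S$ at the mass-action rate $\kappa\binom{y}{\alpha}$, where $\binom y\alpha=\prod_s\binom{y_s}{\alpha_s}$.

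\begin{defi}
Let $\pi:\bZ^S\to\bZ^d$ be linear, and let $\cY\subseteq\bN^S$ be closed under the reactions. The network \emph{realizes the counts on $\cY$} if, for all $y\in\cY$ and $\eta\neq0$, the reactions that change $\pi$ by $\eta$ have total rate $q_\eta(\pi y)$ at $y$. The SRS is \emph{discretely bisimilar} if some network realizes its counts on all of $\bN^S$, with $\pi$ of rank $d$.
\end{defi}

Barring explosion, the image under $\pi$ of a realizing network started at $y\in\cY$ has the same law as $c(X_t)$ whenever $\pi y=c(X_0)$. Discrete bisimilarity means moment bisimilarity to a network whose observables are integer combinations of molecule numbers. The conditions of \cite[Theorem~5.2]{BDG} concern the special case where $\pi$ is the identity.

Call a submonoid $N\subseteq\bZ^d$ \emph{invariant} if $x\in N$ and $q_\eta(x)>0$ imply $x+\eta\in N$.

\begin{lem}\label{lem:crit}
A submonoid $N\subseteq\bZ^d$ equals $\pi(\bN^S)$ for a network realizing the counts on $\bN^S$ if and only if $N$ is finitely generated and invariant, and every $q_\eta$ is absolutely monotone on $N$.
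\end{lem}

\begin{proof}
The conditions are necessary, because mass-action rates are absolutely monotone on $\bN^S$. Conversely, let $\pi$ map the unit vectors to generators of $N$. Newton's formula gives $q_\eta(\pi y)=\sum_\alpha\kappa_{\eta,\alpha}\binom y\alpha$ with $\kappa_{\eta,\alpha}\geq0$. If $\kappa_{\eta,\alpha}>0$, then $q_\eta(\pi\alpha)>0$, so $\pi\alpha+\eta=\pi\beta$ for some $\beta\in\bN^S$. Include the reaction $\alpha\to\beta$ with constant $\kappa_{\eta,\alpha}$.
\end{proof}

The monoid $\Sigma$ is invariant, and by Lemma~\ref{lem:order} the rates are absolutely monotone on it. So the SRS is discretely bisimilar whenever $\Sigma$ is finitely generated. If $\Sigma=\bN^d$, the observables themselves serve as species. In general, however, $\Sigma$ is not finitely generated.

\subsection{Systems of first order}

\begin{thm}[First-Order Realization]\label{thm:first}
Suppose that $\bD$ has order at most one, as is the case when every rule input is connected or empty. Then the SRS is discretely bisimilar to a network in which every reaction has at most one reactant, and $\pi(\bN^S)\supseteq\Sigma$.
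\end{thm}

\begin{proof}
Write $q_\eta=b_\eta+\ell_\eta$ with $\ell_\eta$ linear. Since $q_\eta\geq0$ on the monoid $\Sigma$, we have $b_\eta\geq0$, and $\ell_\eta\geq0$ on $\Sigma$. If $b_\eta>0$, then $\eta\in\Sigma$. Let $\Lambda$ be the group generated by $\Sigma$. It contains $\cZ$.

\emph{Rationality.} Let $n_{j,\eta}(X)$ be the number of admissible matches of $R_j$ with jump $\eta$. Consider the triples $(\kappa',b,\ell)$ with $\kappa'\geq0$ and $\sum_j\kappa'_jn_{j,\eta}=b+\ell\circ c$ on $\cK$. They form a rational polyhedral cone that contains $(\kappa,b_\eta,\ell_\eta)$, and each of them has $\ell\geq0$ on $\Sigma$. Hence there is a finite set $\Phi$ of integer linear forms, all nonnegative on $\Sigma$, such that every $\ell_\eta$ is a nonnegative combination of members of $\Phi$.

\emph{Counters.} Call $\eta\in\cZ$ \emph{consuming} if some linear form that is nonnegative on $\Sigma$ is negative at $\eta$. Then $\eta\notin\Sigma$, so $q_\eta=\ell_\eta$. The jump $\eta$ can be repeated only finitely often from any $x\in\Sigma$. So there is $n\in\bN$ with $x+n\eta\in\Sigma$ and $\ell_\eta(x+n\eta)=0$. As $\ell_\eta\neq0$, it follows that $\ell_\eta(\eta)<0$. The \emph{counter} $\psi_\eta:=-\ell_\eta/\ell_\eta(\eta)$ then satisfies
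\[
\psi_\eta(\Sigma)\subseteq\bN,\qquad\psi_\eta(\eta)=-1,\qquad x+\psi_\eta(x)\eta\in\Sigma\quad(x\in\Sigma).
\]
Suppose that $\eta,\zeta$ are consuming and that $\psi_\zeta(\eta)<0$. Evaluating $\psi_\zeta$ at $x+\psi_\eta(x)\eta$ gives $\psi_\zeta\geq\psi_\eta$ on $\Sigma$. Take $x\in\Sigma$ with $\psi_\eta(x)>0$. At $x+\psi_\zeta(x)\zeta$ the form $\psi_\zeta$ vanishes, and hence so does $\psi_\eta$. Thus $\psi_\eta(\zeta)<0$, and by symmetry $\psi_\eta=\psi_\zeta$.

Let $\psi_1,\dots,\psi_m$ be the distinct counters. We have shown that a consuming jump is enabled exactly when its own counter is positive, lowers that counter by one, and lowers no other counter.

\emph{Monotone forms.} Fix $\varphi\in\Phi$. Let $a_i$ be the supremum of the decrease of $\varphi$ along finite sequences of consuming jumps that keep the counters nonnegative, starting from the $i$th unit vector of counter values. Such sequences can be concatenated when their starting vectors are added, and from $x\in\Sigma$ they stay in $\Sigma$. Hence $\varphi\geq\sum_ia_i\psi_i$ on $\Sigma$. In particular, each $a_i$ is a finite integer. For a consuming $\eta$ with counter $\psi_i$, the sequences that begin with $\eta$ give
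\[
a_i\geq-\varphi(\eta)+\sum_{j\neq i}a_j\psi_j(\eta).
\]
So $\varphi':=\varphi-\sum_ia_i\psi_i$ is nonnegative on $\Sigma$ and at every consuming jump. At the other jumps it is nonnegative by definition.

Now put
\[
N:=\{x\in\Lambda:\ \psi_i(x)\geq0\text{ for all }i,\ \varphi'(x)\geq0\text{ for all }\varphi\in\Phi\}.
\]
This monoid contains $\Sigma$ and is finitely generated by Gordan's lemma. Every $\ell_\eta$ is nonnegative on $N$, so $q_\eta$ is absolutely monotone there. An enabled jump lowers no defining form of $N$, except possibly one positive counter by one. So $N$ is invariant. Lemma~\ref{lem:crit} applies, and its reactions have $|\alpha|\leq1$.
\end{proof}

\subsection{Systems of bounded degree}

The \emph{$\varrho$-neighbourhood} of a match is the subgraph induced on the vertices within distance $\varrho$ of its image, with the match marked. We say that an SRS on graphs has \emph{bounded degree} if the vertex degrees in $\cK$ are bounded and, for some $\varrho$, all conditions in the rules and observables depend only on $\varrho$-neighbourhoods.

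\begin{lem}\label{lem:monoid}
For an SRS of bounded degree, there is a finitely generated monoid $N\subseteq\bZ^d$ containing $\Sigma$ on which every $q_\eta$ is absolutely monotone.
\end{lem}

\begin{proof}
Enlarge $\varrho$ so that the admissibility and the jump of a match depend only on its $\varrho$-neighbourhood. Call two subgraphs \emph{near} if their distance is at most $2\varrho+1$. An \emph{occurrence} is an embedding of a nonempty set of components of a rule input whose images are connected under nearness. Its \emph{type} records the rule, the set of components and the $\varrho$-neighbourhood. There are finitely many types.

For a word $\sigma$ of at most $k$ types, let $F_\sigma(X)$ count the tuples of occurrences of these types, no two of which are near. For the empty word put $F_\sigma=1$. A match splits uniquely into such occurrences, and its neighbourhood is the disjoint union of theirs. Therefore
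\begin{equation}\label{eq:F}
q_\eta(c(X))=\sum_\sigma w_{\eta,\sigma}F_\sigma(X)\qquad\text{with }w_{\eta,\sigma}\geq0 .
\end{equation}
Expand the product of the factors $1-[\text{$a$ is near $b$}]$ over all pairs of occurrences in a tuple, and group the terms by connected components. This gives
\begin{equation}\label{eq:mayer}
F_\sigma=\sum_{\mathcal P}\prod_{B\in\mathcal P}U_{\sigma|B},
\end{equation}
where $\mathcal P$ runs over the partitions of the positions of $\sigma$. Here $U_\sigma$ is a signed count of tuples connected under nearness. It is integer-valued and additive, and for a single type $\tau$ it is the number of occurrences of $\tau$. By the degree bound, there is an integer $C\geq1$ such that
\begin{equation}\label{eq:tame}
|U_\sigma|\leq C\,U_\tau\qquad\text{for every letter $\tau$ of $\sigma$.}
\end{equation}

Consider the additive map $u=(c,(U_\sigma)_\sigma)$. Let $L$ be the set of elements of the group generated by $u(\cK)$ that satisfy~\eqref{eq:tame}. By Gordan's lemma, the monoid $L$ has finitely many generators $v_1,\dots,v_m$. Define $F_\sigma$ on $L$ by~\eqref{eq:mayer}. The polynomial identity~\eqref{eq:F} extends from $u(\cK)$ to $L$, and~\eqref{eq:mayer} gives
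\begin{equation}\label{eq:conv}
F_\sigma(v+v')=\sum_BF_{\sigma|B}(v)\,F_{\sigma|B^c}(v'),
\end{equation}
where $B$ runs over all sets of positions.

If $U_\tau(v_i)=0$ for some letter $\tau$ of $\sigma$, then $F_\sigma(\delta v_i)=0$ for all $\delta$, by~\eqref{eq:mayer} and~\eqref{eq:tame}. Otherwise $F_\sigma(\delta v_i)$ is a polynomial in $\delta$ with positive leading coefficient. Fix an integer $\delta\geq1$ for which all these values are nonnegative. Let $L'$ be the monoid generated by $u(\cK)$ and the $\delta v_i$. By~\eqref{eq:conv}, all $F_\sigma$ are nonnegative on $L'$. By~\eqref{eq:conv} again, they are absolutely monotone there.

Since $\delta L\subseteq L'\subseteq L$, Dickson's lemma shows that $L'$ is a finite union of translates of $\delta L$. It is thus finitely generated. Let $N$ be its projection to the coordinates $c$.
\end{proof}

The monoid $N$ need not be invariant, so Lemma~\ref{lem:crit} does not apply. A reaction may have to borrow from molecules other than its reactants. We will let a single \emph{leader} molecule hold a reserve for this purpose. The difficulty is that the leader cannot test for the absence of other molecules. It is resolved by the following result on vector addition systems with states (VASS).

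A VASS has finitely many control states and finitely many edges $(s,a,a',s')$ with $a,a'\in\bN^n$. Such an edge has \emph{effect} $a'-a$, and it permits the step $(s,x)\to(s',x-a+a')$ whenever $x\geq a$.

\begin{defi}
A \emph{cell} $(s,b,P)$ consists of a control state $s$, a vector $b\in\bN^n$ and a finitely generated monoid $P\subseteq\bN^n$ of \emph{periods}. Its configurations are the $(s,x)$ with $x\in b+P$. A family of cells \emph{covers} $(s,x,P)$ if it has a member $(s,b',P')$ with $x\in b'+P'$ and $P\subseteq P'$. It is \emph{closed} if, for each member $(s,b,P)$ and each step $(s,x)\to(s',x')$ with $x\in b+P$, it covers $(s',x',P)$.
\end{defi}

\begin{prop}\label{prop:cells}
If a semilinear set $J$ contains all configurations reachable from a cell, then that cell is covered by a finite closed family of cells contained in $J$.
\end{prop}

The proof is given in Appendix~\ref{app}. Compared with an ordinary semilinear invariant, the additional requirement is that periods are never lost along a step.

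\begin{thm}[Bounded-Degree Realization]\label{thm:bounded}
Consider an SRS of bounded degree and order $k$ with jump-closed observables. For any $Y_1,\dots,Y_m\in\cK$ there is a network that realizes the counts on a set $\cY$ with
\[
c(n_1Y_1+\dots+n_mY_m)\in\pi(\cY)\qquad\text{for all }n_1,\dots,n_m\in\bN .
\]
Its reactions have at most $k+1$ reactants.
\end{thm}

\begin{proof}
Write the monoid of Lemma~\ref{lem:monoid} as $N=\theta(\bN^n)$ with $\theta$ linear. The sets
\[
A_\eta=\{x\in\bN^n:q_\eta(\theta x)>0\},\qquad E_\eta=\{x\in A_\eta:\theta x+\eta\in N\}
\]
are upward closed. For each of the finitely many minimal $a\in E_\eta$, choose $a'$ with $\theta a'=\theta a+\eta$. The pairs $(a,a')$ are the edges of a VASS with one control state.

The set $J=\bN^n\setminus\bigcup_\eta(A_\eta\setminus E_\eta)$ is semilinear. Since $\Sigma$ is invariant, the set $\theta^{-1}(\Sigma)\cap\bN^n$ is contained in $J$ and is closed under steps. Let $P_0$ be generated by one preimage of each $c(Y_i)$. Proposition~\ref{prop:cells} gives a finite closed family $\cF$ in $J$ that covers $(0,P_0)$.

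Let $\Gamma$ be a finite set containing generators of the periods of every cell in $\cF$. The network has a leader species $\mathsf L_{b,P}$ for each $(b,P)\in\cF$, on which $\pi$ takes the value $\theta b$. It also has a species for each $g\in\Gamma$, on which $\pi$ takes the value $\theta g$. Let $\cY$ consist of the states with exactly one leader $\mathsf L_{b,P}$ and with all other molecules in $\Gamma\cap P$. Then $\pi(\cY)\supseteq\theta(P_0)$.

Fix $(b,P)\in\cF$ and $\eta\in\cZ$. For $y\in\bN^{\Gamma\cap P}$, absolute monotonicity gives
\[
q_\eta\Bigl(\theta\bigl(b+\textstyle\sum_gy_gg\bigr)\Bigr)=\sum_{|\alpha|\leq k}\kappa_\alpha\binom y\alpha,\qquad\kappa_\alpha\geq0 .
\]
If $\kappa_\alpha>0$, then $x=b+\sum_g\alpha_gg$ lies in $A_\eta\cap J\subseteq E_\eta$. So there is a step $x\to x'$ with $\theta x'=\theta x+\eta$. Since $\cF$ is closed, we can write $x'=b'+\sum_g\beta_gg$ with $(b',P')\in\cF$, $P\subseteq P'$ and $\beta\in\bN^{\Gamma\cap P'}$. Include the reaction
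\[
\mathsf L_{b,P}+\alpha\longrightarrow\mathsf L_{b',P'}+\beta
\]
with constant $\kappa_\alpha$. It changes $\pi$ by $\eta$. It preserves $\cY$, because $P\subseteq P'$. At a state of $\cY$ only the reactions of the present leader are enabled, and those with jump $\eta$ have total rate $q_\eta$.
\end{proof}

\section{Application example case studies}\label{sec:AE}

\subsection{The Voter Model with recolouring}

In \cite[Section~6]{BDG} it is observed that the edge observables of a voter model cease to be closed once a vertex may adopt the colour of a neighbour. Theorem~\ref{thm:main} shows that no finite enlargement can repair this. Recolouring a vertex with $n$ white neighbours changes the number $O_{ww}$ of white--white edges by $\pm n$, and $n$ is unbounded. So if either recolouring rate is positive, condition (d) fails for every finite set of connected observables containing $O_{ww}$.

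\subsection{A bisimilarity class that is not discrete}\label{sec:nondiscrete}

Take all directed multigraphs as states. Let $x$ count the vertices and $y$ the edges that are not loops. Consider two condition-free rules of base rate one. The first adds an edge between two distinct vertices. The second matches an edge together with a third vertex, and adds a new vertex. The system has order two, and
\[
q_{(0,1)}=x(x-1),\qquad q_{(1,0)}=y(x-2).
\]

Suppose that a monoid $N$ spanning $\bR^2$ satisfied the conditions of Lemma~\ref{lem:crit}. It would contain a point $(x,y)$ with $x(x-1)>0$, and hence $(x,y+n)$ for all $n\in\bN$. The cone generated by $N$ is closed and rational, so $N$ would contain $(0,m)$ for some $m>0$. But $q_{(1,0)}(0,m)=-2m<0$.

This system is therefore not discretely bisimilar, whatever the number of species. Theorem~\ref{thm:first} thus fails at order two, already in the setting of~\cite{BDG}.

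\subsection{A growing random graph that no network realizes}\label{sec:ER}

In the preceding example, initial states with $x\geq2$ can still be realized, by counting $x-2$ instead of $x$. We now exclude even such realizations.

A state consists of $z$ isolated \emph{sources} and a simple undirected graph with $x$ vertices and $y$ edges. Each source creates a vertex at rate one and disappears at rate one. Each pair of non-adjacent vertices is joined at rate one. The system has order two and is jump-closed, the three rates being
\[
z,\qquad z,\qquad \binom x2-y .
\]

\begin{prop}
Start this system from a single source. There is no network, with any initial state and any linear map $\pi$, whose image under $\pi$ has the same law as the process $(z,x,y)$.
\end{prop}

\begin{proof}
The process is almost surely absorbed in $A=\{(0,n,\binom n2):n\in\bN\}$, and it reaches each point of $A$ with positive probability. Suppose that a network as stated exists. Call one of its states \emph{stable} if no sequence of reactions from it changes $\pi$. The stable states form a downward closed, and hence semilinear, set.

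Every finite sequence of enabled reactions has positive probability. So every reachable state over a point of $A$ is stable, and every reachable stable state lies over $A$. Thus $A$ is the image of the set of reachable stable states. By statement (L2) in Appendix~\ref{app}, $A$ is a finite union of translates of monoids. Being infinite, it contains an infinite arithmetic progression. This is impossible for a parabola.
\end{proof}

The degree bound in Theorem~\ref{thm:bounded} therefore cannot be omitted.

\section{Conclusion and outlook}

For finite sets of connected observables, polynomial jump-closure is the same as lumpability. It has a certificate of optimal length, it is decidable for graph rewriting, and the finite family $(q_\eta)$ is a complete invariant of moment bisimilarity. Jump-closed systems of first order or of bounded degree are realized by finite reaction networks, whereas general systems of second order are not.

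One case of the realization problem is not settled here. The example of Section~\ref{sec:ER} uses a missing-edge condition, and the condition-free example of Section~\ref{sec:nondiscrete} excludes only discrete bisimilarity. We do not know whether the conclusion of Theorem~\ref{thm:bounded} holds for condition-free rules of order at least two acting on all multigraphs. We also give no bound on the size of the network in that theorem, and we make no claim about infinite sets of observables.

\appendix

\section{Closed families of cells}\label{app}

We use the following results of Leroux~\cite{Ler10,Ler11}, for semilinear sets $A$ and $J$ of configurations.
\begin{enumerate}
\item[(L1)] If all configurations reachable from $A$ lie in $J$, then $J$ has a semilinear subset that contains $A$ and is closed under steps.
\item[(L2)] The configurations in $J$ that are reachable from $A$ form a finite union of translates of submonoids.
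\end{enumerate}
They are stated there for vector addition systems. They transfer to our VASS by splitting each edge into a subtraction and an addition, and encoding the control states as in~\cite{HP}. The next lemma is a form of Rackoff's argument; see~\cite{Rac,LS}.

\begin{lem}\label{lem:extract}
Given a VASS, a set $U$ of coordinates and $h\in\bN$, there is $B$ with the following property. If each coordinate in $U$ exceeds $B$ at some time during a run, then from the first configuration of that run one can reach a configuration with all coordinates in $U$ at least $h$.
\end{lem}

\begin{proof}
The configurations from which this cannot be achieved form a set $D$ that is downward closed and closed under steps. Write $D$ as a finite union of ideals $\{s\}\times{\downarrow}z$ with $z\in(\bN\cup\{\omega\})^n$. Each $z$ has a finite entry in $U$. Let $B$ be the largest finite entry that occurs.

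If an edge is enabled somewhere in such an ideal, then $\{s'\}\times{\downarrow}(z-a+a')$ lies in $D$, and hence in one of the ideals. Along a run in $D$ we can therefore choose ideals containing the configurations so that entries $\omega$ are never lost. A coordinate in $U$ that is finite in the last ideal is then at most $B$ throughout the run.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Let $\cV$ be the VASS and $C$ the given cell. Note that a closed family covering $(s,x,P)$ also covers $(s',x',P)$ for every $(s',x')$ reachable from $(s,x)$.

For each control path starting at the state of $C$, consider the space spanned by the periods of $C$ and by the effects of all cycles in the strongly connected components that the path meets. The \emph{rank} is the largest dimension of such a space. We prove the proposition for rank at most $\rho$, assuming it for all smaller ranks.

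\medskip\noindent\textbf{Step 1: a special case.}
Suppose that $\cV$ is strongly connected, that $C$ is a single configuration $(s_0,x_0)$, and that every edge is fired in some run from $C$. Let $V$ be the space, and $\Lambda$ the group, generated by the effects of cycles. If $V=0$, then finitely many configurations are reachable, and they form the required family. So assume $V\neq0$.

\emph{Preparation.} For each facet of the cone generated by the cycle effects, choose an integer linear form $\varphi$ that defines it and is nonnegative on the cone. Then $\varphi(x)$ is bounded below on the reachable configurations. Add a counter holding $\varphi(x)$ plus a constant so large that this counter never blocks an edge, and require in $J$ that it block none. A closed family for the extended problem projects to one for the original problem, and $\dim V$ is unchanged.

Let $U$ be the set of coordinates that do not vanish on $V$. After this extension, an integer vector of $V$ that is positive on $U$ lies in the relative interior of the cone. It is therefore a combination of all simple cycle effects with positive rational coefficients. The coordinates outside $U$ are determined by the control state. As every edge is fired in some run, they never block an edge along a path from $s_0$.

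Let $e_s$ be the effect of a fixed path from $s_0$ to $s$. Put
\[
\Omega=\{(s,x):x\in\bN^n,\ x-x_0-e_s\in\Lambda\},\qquad P^*=\Lambda\cap\bN^n .
\]
The set $\Omega$ is closed under forward and backward steps, and $P^*$ is finitely generated. By (L1) we may assume that $J\subseteq\Omega$ and that $J$ is closed under steps. The semilinear set
\[
J^*=\{(s,x):\{s\}\times(x+P^*)\subseteq J\}
\]
is then closed under steps as well.

\emph{Claim. There is $B$ such that every run from $(s_0,x_0)$ during which each coordinate in $U$ exceeds $B$ at some time ends in $J^*$.}

We may assume that such runs exist for every $B$. By Lemma~\ref{lem:extract}, all coordinates in $U$ can then be made large simultaneously. Returning to $s_0$ along a simple path, we obtain a cycle $w$ that is executable at $(s_0,x_0)$ and whose effect $u$ is positive on $U$.

Let $(s,x)\in\Omega$, and let $p\in\Lambda$ be positive on $U$. We show that $(s,x+jp)$ is reachable for some $j\in\bN$. Choose $m\geq1$ such that $mp-u$ is positive on $U$. By Euler's theorem, some positive multiple $\ell(mp-u)$ is the effect of a cycle $v$ at $s_0$ made up of all simple cycles, each taken at least once. Now $x-x_0-e_s$ is an integer combination of simple cycle effects. So for some $i$, the vector $x-x_0+i\ell(mp-u)$ is the effect of a path $\gamma$ from $s_0$ to $s$. Since $w$ and $v$ both raise all coordinates in $U$, the path $w^{\ell t}v^{t-i}\gamma$ is executable for large $t$. It ends at $(s,x+t\ell mp)$.

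It follows that, for some $h$, every configuration of $\Omega$ whose coordinates in $U$ are all at least $h$ lies in $J$. Otherwise the semilinear set $\Omega\setminus J$ would have a linear component on which every coordinate in $U$ is unbounded. The sum $p$ of its periods would lie in $\Lambda$ and be positive on $U$. By the preceding paragraph, that component would contain a reachable configuration, which is absurd. As $\Omega$ is closed under adding $P^*$, the configurations in question even lie in $J^*$.

Finally, apply Lemma~\ref{lem:extract} with this $h$ to the reversed VASS, and let $B$ be the resulting bound. The end of a run as in the Claim is reachable from a configuration whose coordinates in $U$ are all at least $h$. That configuration lies in $\Omega$, and hence in $J^*$. Since $J^*$ is closed under steps, the Claim follows.

\emph{Reduction of the rank.} Take $B$ at least as large as all entries of $x_0$. Form a VASS $\cV'$ with the same counters, whose control state also records the value of each coordinate in $U$ until that value first exceeds $B$. From then on the coordinate is no longer recorded. Call a control state \emph{terminal} if it records nothing, and remove all edges leaving terminal states.

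Along any control path of $\cV'$ from the initial state, some $i\in U$ is recorded in all non-terminal components that are met. All their cycles have effects in $V\cap\{x_i=0\}$. So the rank of $\cV'$ is less than $\dim V$.

Let $J'$ consist of the configurations of $\cV'$ that lie over $J$, agree with the recorded values, and lie over $J^*$ if their state is terminal. By the Claim, $J'$ contains all reachable configurations. By induction there is a finite closed family in $J'$ covering the initial configuration. Forget the recorded values. The cells from non-terminal states then satisfy the closure condition for $\cV$. The cells from terminal states lie in $J^*$, and their periods lie in $P^*$ because $J\subseteq\Omega$.

Add the cells $(s,b,P^*)$, where $(s,b)$ runs over the finitely many minimal elements of $J^*$. Comparable elements of $\Omega$ differ by an element of $P^*$. So the new cells cover $(s,x,P^*)$ for every $(s,x)\in J^*$. As $J^*$ is closed under steps, the resulting family is closed.

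\medskip\noindent\textbf{Step 2: the general case.}
Let $C=(s,b,P)$. We use a second induction, on the number of edges. Suppose first that some edge is never fired in a run from $C$. Remove from $J$ the configurations that enable it, delete the edge, and apply the second induction.

Now suppose that every edge is fired. By (L1) we may assume that $J$ is closed under steps. Let $\mathcal G$ be the strongly connected component of $s$. Let $W$ be the space spanned by $P$ and the cycle effects of $\mathcal G$, so that $\dim W\leq\rho$. Form $\mathcal G^P$ by adding, at every state of $\mathcal G$, a loop that adds $g$ for each generator $g$ of $P$.

With $e_t$ the effect of a fixed path from $s$ to $t$ in $\mathcal G$, all configurations reachable from $(s,b)$ in $\mathcal G^P$ lie in the semilinear set
\[
\{(t,x):\{t\}\times(x+P)\subseteq J,\ x-b-e_t\in W\}.
\]
Every edge of $\mathcal G^P$ is fired in some run from $(s,b)$. Step~1 thus gives a finite closed family for $\mathcal G^P$ inside this set, and its periods lie in $W$. Replace each of its cells $(t,b',P')$ by $(t,b',P'+P)$. The new family lies in $J$ and covers $C$. It is closed under the edges of $\mathcal G$, because every configuration of an enlarged cell is reachable from the old cell through the added loops.

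It remains to treat an edge leaving $\mathcal G$ from one of the new cells $(t,b',Q)$. By Dickson's lemma, the points of $b'+Q$ that enable it form a finite union of translates of $Q$. Their successors form finitely many cells with periods $Q$, all contained in $J$. These have rank at most $\rho$, since $Q\subseteq W$. No run from them fires the same edge again, so they fall under the first case of Step~2. Adding the families obtained for them completes the proof.
\end{proof}

\end{document}
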